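\documentclass[journal,10pt]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[table]{xcolor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fbar}{\overline{\mathbb F}_q}
\newcommand{\Kk}{\mathbb K}
\newcommand{\Ll}{\mathbb L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{The Optimal Expansion of Reverse \\ Multiplication-Friendly Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal asymptotic expansion of reverse multiplication-friendly embeddings (RMFEs) over every sufficiently large finite field. An RMFE packs $k$ multiplications over $\Fq$ into one multiplication over $\F_{q^m}$, and its expansion is $m/k$. The least asymptotic expansion $\rho_q$ was known to lie between $2$ and $2+4/A(q)$, where $A(q)$ is Ihara's constant. We prove that $2+\min\{c,1/A(q)\}\leq\rho_q\leq2+1/A(q)$ for every $q$, with an absolute constant $c>0$. Hence $\rho_q=2+1/A(q)$ for all large $q$, and expansion $2$ cannot be approached over any fixed field. Over $\F_2$, the upper bound drops from about $4.92$ to less than $3.74$. The converse assumes nothing about how the embedding is built. From any RMFE with $m=2k-1+\Gamma$ and $\Gamma\leq ck$, for large $k$, we construct a curve of genus $g\leq\Gamma$ with at least $k-7(\Gamma-g)$ rational points. For embeddings that support products of $D$ factors, the optimal expansion is $D+(D-1)/A(q)$ once $q$ is large in terms of $D$.
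\end{abstract}

\section{Introduction}

A reverse multiplication-friendly embedding (RMFE) lets a protocol that computes in a large field $\F_{q^m}$ carry out $k$ parallel computations in a small field $\Fq$. Protocols for secure computation often need a large field, while the circuit of interest is defined over a small one. Placing a single small symbol in each large symbol wastes a factor of $m$, and an RMFE reduces this loss to $m/k$. We ask how small this ratio can be when $q$ is fixed and $k$ grows.

Write $y*z$ for the coordinatewise product of $y,z\in\Fq^k$, and fix $D\geq2$. A \emph{$(k,m)_q$-RMFE of degree $D$} is a pair of $\Fq$-linear maps
\[
\varphi:\Fq^k\to\F_{q^m},
\qquad
\psi:\F_{q^m}\to\Fq^k
\]
such that
\[
\psi\bigl(\varphi(y_1)\cdots\varphi(y_D)\bigr)=y_1*\cdots*y_D
\]
for all $y_1,\ldots,y_D\in\Fq^k$. The standard case is $D=2$. Let $m_{q,D}(k)$ be the least $m$ for which such a pair exists, and define the \emph{optimal expansion}
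\[
\rho_{q,D}=\liminf_{k\to\infty}\frac{m_{q,D}(k)}{k},
\qquad
\rho_q=\rho_{q,2}.
\]

A dimension count gives $m\geq D(k-1)+1$. Polynomial interpolation attains this bound when $k\leq q+1$. For larger $k$, the known constructions with bounded expansion interpolate on algebraic curves. Their cost is governed by Ihara's constant
\[
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g},
\]
where $N_q(g)$ is the largest number of rational points on a curve of genus $g$ over $\Fq$. Curves are smooth, projective, and geometrically irreducible unless we say otherwise.

The definition of an RMFE involves only linear maps, so it is not clear that curves should play any role in the optimum. We show that they do. An embedding close to the dimension bound lifts to a function field, and most of its $k$ coordinates become rational points. Together with a sharper construction, this determines $\rho_{q,D}$ for large $q$.

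\subsection{Related Work}

RMFEs were introduced by Cascudo, Cramer, Xing, and Yuan~\cite{CCXY}, and independently by Block, Maji, and Nguyen~\cite{BMN}. A curve of genus $g$ with $k$ rational points gives $m=2k+4g-1$ in~\cite{CCXY}. This yields $\rho_q\leq2+4/A(q)$ and, after concatenation, $\rho_2\leq310/63\approx4.92$. Later work applied RMFEs to dishonest-majority computation~\cite{CGun} and interactive oracle proofs~\cite{CGiu}, and extended them to Galois rings~\cite{CRX} and to degree $D$~\cite{EHLXY}. Cheon and Lee~\cite{CL} proved dimension bounds for a general class of packing methods. We know of no earlier lower bound on $\rho_{q,D}$ that exceeds $D$, for any $q$.

Interpolation on curves as a way to multiply is due to Chudnovsky and Chudnovsky~\cite{CC}. Choosing the divisors so that the Riemann--Roch conditions hold in nearly the least possible degree goes back to Shparlinski, Tsfasman, and Vl\u adu\c t~\cite{STV}; see also~\cite{Ran}. Our construction applies that idea to RMFEs. We use the following facts about $A(q)$. It equals $\sqrt q-1$ for square $q$~\cite{Iha,TVZ,DV}, it is at least a positive constant times $\log q$ for every $q$~\cite{Ser}, and $A(32)\geq21/5$~\cite{BBGS}.

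Our converse is an inverse theorem for products of subspaces. Hou, Leung, and Xiang~\cite{HLX} proved a linear form of Kneser's theorem, which we use. Bachoc, Serra, and Z\'emor~\cite{BSZ} described the case of equality in extensions of prime degree. Analogues of Freiman's $3k-4$ theorem were studied in~\cite{BCZ} and proved by Couvreur and Z\'emor~\cite{CZ}. They concern extensions in which the base field is algebraically closed, so they do not apply to $\F_{q^m}/\Fq$. In our setting the function field has to be constructed. The proof also borrows the extremal-subset method of Hamidoune~\cite{Ham} and Petridis~\cite{Pet}, which was adapted to subspaces in~\cite{Lec}, the maximal-rank argument of Flanders~\cite{Fla}, and Castelnuovo's use of a general hyperplane section~\cite{Har}.

\subsection{Summary of Results}

We prove the following.

\begin{itemize}
\item For all $q$ and $D$, we have $\rho_{q,D}\leq D+(D-1)/A(q)$. Over the binary field, $\rho_2\leq235/63<3.74$.

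\item Every long RMFE whose expansion is close enough to $D$ yields a curve of small genus with many rational points.

\item For all $q$ and $D$, we have $\rho_{q,D}>D$.

\item For each $D$ and all sufficiently large $q$, we have $\rho_{q,D}=D+(D-1)/A(q)$. In particular, $\rho_q=2+1/(\sqrt q-1)$ for all large square $q$.
\end{itemize}

The constant in the converse is effective but very small, and we have not optimized it. The exact value of $\rho_q$ for small fields such as $\F_2$ remains open.

\section{Main Results}
\label{sec:main}

This section fixes the notation and states the results. The proofs occupy Sections~\ref{sec:construction}--\ref{sec:points}.

\subsection{The Product Table}

Dimensions are taken over $\Fq$ unless another field is named. For subspaces $A,B$ of a field, $AB$ is the span of all products $ab$, and $A^j$ is the $j$-fold product of $A$ with itself.

Given an RMFE, put $F=\F_{q^m}$ and $a_i=\varphi(e_i)$, where $e_1,\ldots,e_k$ is the standard basis. For $I\subseteq[k]=\{1,\ldots,k\}$, let $S_I=\Span\{a_i:i\in I\}$, and let $S=S_{[k]}$.

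For $D=2$, arrange the products $a_ia_j$ in a table. The map $\psi$ must recover the diagonal entries and annihilate the others. It therefore exists exactly when the diagonal entries are linearly independent modulo the span of the others. This is the decodability criterion for the function tables of~\cite{FT}, with multiplication in $F$ in place of pointwise multiplication. Keeping only some rows of the table gives the inequalities that drive the converse.

\begin{lemma}
\label{lem:table}
For an RMFE of degree $D$, we have $\dim S=k$. For $2\leq j\leq D$ and $I\subseteq[k]$,
\begin{align}
\dim S_IS^{j-1}&\leq\dim S^j-k+|I|,\label{eq:rows}\\
\dim S^j&\geq\dim S^{j-1}+k-1.\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
For $1\leq j\leq D$, put $\psi^{(j)}(z)=\psi(z\,\varphi(1,\ldots,1)^{D-j})$. This map sends $\varphi(y_1)\cdots\varphi(y_j)$ to $y_1*\cdots*y_j$, so it maps $S^j$ onto $\Fq^k$. Taking $j=1$ gives $\dim S=k$. The coordinates of $\psi^{(j)}$ outside $I$ vanish on $S_IS^{j-1}$, which gives~\eqref{eq:rows}. The case $|I|=1$ is~\eqref{eq:step}.
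\end{proof}

Thus the \emph{excess}
\[
\Gamma=m-D(k-1)-1
\]
is nonnegative. For $D=2$, it equals $m-(2k-1)$.

\subsection{An Improved Construction}

\begin{theorem}
\label{thm:construction}
Fix $q$ and $D$. A curve over $\Fq$ of sufficiently large genus $g$ with at least $k\geq1$ rational points gives a $(k,m)_q$-RMFE of degree $D$ with
\[
m\leq Dk+(D-1)g+O(\log(k+g)).
\]
Consequently, $\rho_{q,D}\leq D+(D-1)/A(q)$.
\end{theorem}

Concatenation turns this into a better bound over $\F_2$.

\begin{corollary}
\label{cor:binary}
We have $\rho_2\leq235/63$.
\end{corollary}

\subsection{From Embeddings to Curves}

The next theorem reverses Theorem~\ref{thm:construction} when the excess is a small fraction of $k$.

\begin{theorem}
\label{thm:structure}
For every $D\geq2$, there are constants $c_D\in(0,1/7)$ and $k_D$, independent of $q$, with the following property. Suppose that a $(k,m)_q$-RMFE of degree $D$ has $k\geq k_D$ and excess $\Gamma\leq c_Dk$. Then there is a curve over $\Fq$ of genus $g\leq\Gamma/(D-1)$ with at least
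\[
k-7\bigl(\Gamma-(D-1)g\bigr)
\]
rational points.
\end{theorem}

The curve may have fewer than $k$ points, but only if its genus is correspondingly smaller. This tradeoff is what makes the resulting lower bound exact.

\subsection{The Optimal Expansion}

\begin{theorem}
\label{thm:optimal}
For every $q$ and every $D\geq2$,
\[
D+\min\Bigl\{c_D,\frac{D-1}{A(q)}\Bigr\}
\leq\rho_{q,D}\leq
D+\frac{D-1}{A(q)}.
\]
\end{theorem}

The two sides agree as soon as $A(q)\geq(D-1)/c_D$. Since $A(q)\to\infty$, we obtain the exact value.

\begin{corollary}
\label{cor:exact}
For each $D$ and all sufficiently large $q$,
\[
\rho_{q,D}=D+\frac{D-1}{A(q)}.
\]
\end{corollary}

An RMFE from $(\mathbb Z/p^e\mathbb Z)^k$ into a Galois ring of degree $m$ reduces modulo $p$ to a $(k,m)_p$-RMFE. The lower bound in Theorem~\ref{thm:optimal}, with $q=p$, therefore also applies to the embeddings of~\cite{CRX}.

\section{Examples}
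\label{sec:examples}

We give two binary embeddings of degree $2$, with excess zero and one. They show on a small scale how the excess pays for the genus.

\subsection{Three Bits in $\F_{32}$}

Let $\omega$ generate $\F_{32}$ over $\F_2$, and take $a_1=1+\omega$, $a_2=\omega$, and $a_3=\omega+\omega^2$. Their product table is
\[
\begin{array}{c|ccc}
 & a_1 & a_2 & a_3\\
\hline
a_1 & \cellcolor{red!12}1+\omega^2 & \omega+\omega^2 & \omega+\omega^3\\
a_2 & \omega+\omega^2 & \cellcolor{red!12}\omega^2 & \omega^2+\omega^3\\
a_3 & \omega+\omega^3 & \omega^2+\omega^3 & \cellcolor{red!12}\omega^2+\omega^4
\end{array}.
\]
The unshaded entries span a plane, and the shaded entries complete it to $\F_{32}$. We obtain the $(3,5)_2$-RMFE of~\cite{CCXY}. Replacing $\omega$ by an indeterminate lifts the table to the projective line, and the three coordinates become the points $0$, $1$, and $\infty$.

\subsection{Five Bits in $\F_{1024}$}

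The elliptic curve $y^2+y=x^3+x$ over $\F_2$ has five rational points and class number five. Let $P$ be the sum of these points. By the Hasse bound, there is a place $R$ of degree $10$. Exactly one divisor class $G$ of degree $5$ has $G\sim P$, and exactly one has $2G\sim R$. Choose $G$ in any other class.

Then $L(G-P)=0$, so evaluation identifies $L(G)$ with $\F_2^5$. Also $L(2G-R)=0$, so a product of two elements of $L(G)$ is determined by its value at $R$. This gives a $(5,10)_2$-RMFE with $\Gamma=g=1$.

\section{The Construction}
\label{sec:construction}

We write $\ell(E)=\dim L(E)$. The proof chooses a divisor and a place by two similar counting arguments.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Let $P$ be the sum of $k$ rational points, and let $h_C$ be the class number. For large $g$ and every $j\geq g$, there are at least $q^j/(2j)$ places of degree $j$~\cite[Cor.~5.2.10]{Sti}.

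Put $a=\lceil\log_q(4g)\rceil$, so that $a<g$ for large $g$. Adding a place of degree $g+a$ to an effective divisor of degree $g-1-a$ gives an effective divisor of degree $2g-1$, and the sum determines both terms. There are fewer than $h_Cq^g$ effective divisors of degree $2g-1$. Hence there are fewer than $2(g+a)q^{-a}h_C\leq h_C$ of degree $g-1-a$, and some divisor $E$ of this degree has $\ell(E)=0$.

Let $\Omega$ be a canonical divisor, and put $G=\Omega-E+P$. Then $\deg G=k+g-1+a$ and $G-P$ is nonspecial. Evaluation at the $k$ points therefore maps $L(G)$ onto $\Fq^k$. Here and below, we evaluate after multiplying by the appropriate power of a fixed local parameter.

Put
\[
n=\ell(DG)=D(k+g-1+a)+1-g
\]
and $m=n+\lceil\log_q(4n)\rceil$. Since $\deg(DG)<2m$, a nonzero element of $L(DG)$ lies in $L(DG-R)$ for at most one place $R$ of degree $m$. There are at least $q^m/(2m)\geq q^n$ such places. One of them therefore has $L(DG-R)=0$.

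To define $\varphi$, lift $\Fq^k$ linearly to $L(G)$ and evaluate at $R$. To define $\psi$, invert the injection $L(DG)\to\F_{q^m}$ on its image, evaluate at the $k$ points, and extend linearly. This is the required RMFE. The bound on $\rho_{q,D}$ follows by using all the rational points on a sequence of curves that attains $A(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Start with a $(k,m)_{32}$-RMFE, and apply the $(3,5)_2$-RMFE of Section~\ref{sec:examples} in each of its coordinates. The result is a $(3k,5m)_2$-RMFE, as in~\cite{CCXY}. Since $A(32)\geq21/5$, we get $\rho_2\leq\frac53(2+\frac5{21})=\frac{235}{63}$.
\end{proof}

\section{Lifting to a Function Field}
\label{sec:lifting}

This section and the next prove Theorem~\ref{thm:structure}. Here we construct a function field and a place at which the given embedding is obtained by evaluation.

Multiplying all the $a_i$ by one element of $F^\times$ gives another RMFE, after rescaling $\psi$. If the ratios $a_i/a_1$ generate a proper subfield, we thus obtain an RMFE into that subfield. It has smaller excess, for which the conclusion of Theorem~\ref{thm:structure} is stronger. We may therefore assume that these ratios generate $F$. Put
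\[
\gamma=\dim S^2-(2k-1).
\]
By~\eqref{eq:step}, we have $0\leq\gamma\leq\Gamma$.

We use the parameters
\[
r=200,\qquad s=\lfloor k/10^6\rfloor,\qquad\nu=\lceil c_Dk\rceil.
\]
All constants implied by $O(\nu)$ are absolute. We choose $c_D\leq1/(100D)$ so small that each of the finitely many terms $O(\nu)$ below is less than $s/1000$. We then take $k$ large in terms of $c_D$ and $D$.

\subsection{Products in Function Fields}

Let $K$ be a finite extension of $\Fq(X)$. Its full constant field may be larger than $\Fq$, say of degree $h$. We continue to measure all degrees and dimensions over $\Fq$, and we put $g=1+h(g_0-1)$, where $g_0$ is the genus of $K$. By Riemann--Roch,
\begin{align*}
\ell(E)&\leq\deg E+h&&\text{if }\deg E\geq0,\\
\ell(E)&=\deg E+1-g&&\text{if }\deg E>2g-2.
\end{align*}
For a nonzero finite-dimensional subspace $A\subseteq K$, let $G_A$ be the least divisor with $A\subseteq L(G_A)$.

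The goal of this section is the following statement.

\begin{proposition}[Lifting]
\label{prop:lifting}
There are a function field $K$, a place $R$ whose residue field contains $F$, an element $\alpha\in F^\times$, and functions $f_1,\ldots,f_k\in K$ with $f_i(R)=\alpha a_i$. Moreover, if $\widetilde S=\Span\{f_1,\ldots,f_k\}$, then
\[
\deg G_{\widetilde S}\leq1.04k,\qquad|g|\leq k/1000,\qquad h\leq k/1000.
\]
\end{proposition}

We first record two lower bounds on products.

\begin{lemma}
\label{lem:large}
Let $\Ll/\Kk$ be a finite extension, and let $A,B\subseteq\Ll$ be $\Kk$-subspaces with $\dim_\Kk A+\dim_\Kk B>[\Ll:\Kk]$. Then $AB=\Ll$.
\end{lemma}

\begin{proof}
Otherwise, some nonzero functional $\mu$ vanishes on $AB$. Then $A$ and $B$ are orthogonal for the nondegenerate form $\mu(yz)$, which their dimensions forbid.
\end{proof}

\begin{lemma}[General section]
\label{lem:section}
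Let $A,B\subseteq K$ be nonzero finite-dimensional subspaces with $\dim A>h$ and $B\subseteq L(E)$. Put $\beta=\dim B-\ell(E-G_A)$.
\begin{enumerate}
\item We have $\dim AB\geq\dim B+\beta$.
\item If $\dim A-h+\beta>\deg G_A$, then $\dim AB\geq\dim B+\deg G_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_n$ be a basis of $A$. Extend scalars to the purely transcendental field $\Kk=\Fq(\xi_1,\ldots,\xi_n)$, and put $z=\sum_i\xi_iz_i$ and $\Delta=\Div z+G_A$. We have $\deg\Delta=\deg G_A>0$, because $\dim A>h$.

Let $C$ be the smooth projective model of $K$. The space $A$ generates the line bundle of $G_A$ at every point. The zero scheme of $z$ in $C\times\mathbb A^n$ is therefore a vector bundle over $C$, and hence is integral. Its generic fiber over $\mathbb A^n$ is $\Delta$. Thus $\Delta$ is a single place, and it lies over the generic point of $C$. Its residue field $\Ll$ has degree $\deg G_A$ over $\Kk$.

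Let $\bar A,\bar B\subseteq\Ll$ be the images of $A\otimes\Kk$ and $B\otimes\Kk$. The kernels lie in $L(G_A-\Delta)$ and $L(E-\Delta)$, which have dimensions $h$ and $\ell(E-G_A)$. Hence $\dim_\Kk\bar A\geq\dim A-h>0$ and $\dim_\Kk\bar B\geq\beta$.

The space $AB\otimes\Kk$ maps onto $\bar A\bar B$, and the kernel contains $z(B\otimes\Kk)$. So $\dim AB\geq\dim B+\dim_\Kk\bar A\bar B$. The first claim follows because $\bar A\neq0$, and the second follows from Lemma~\ref{lem:large}.
\end{proof}

\subsection{A Subspace with Linear Growth}

We use the linear Kneser theorem~\cite{HLX} in the following form. If $A,B\subseteq F$ are nonzero subspaces and $H$ is the subfield $\{y\in F:yAB\subseteq AB\}$, then
\[
\dim AB\geq\dim A+\dim B-\dim H.
\]

\begin{lemma}
\label{lem:choice}
There is a set $I\subseteq[k]$ of size $s$ such that the ratios of elements of $U=S_I$ generate $F$, and
\begin{equation}
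\dim UW\geq\dim W+s-\nu
\label{eq:kneser}
\end{equation}
for every nonzero subspace $W\subseteq F$ with $UW\neq F$.
\end{lemma}

\begin{proof}
At most $1+\log_2m$ indices suffice to generate $F$. Now let $H$ be a proper subfield of dimension $h'>\nu$. The ratios of $S$ generate $F$, so
\[
\dim HS\geq\max\{2h',k\}\geq s+h'.
\]
We can therefore choose $\lceil s/h'\rceil+1\leq1/c_D+2$ of the $a_i$ that are linearly independent over $H$. There are at most $m/\nu\leq(D+1)/c_D$ such subfields. For large $k$, all the chosen indices fit into a set $I$ of size $s$.

Every proper subfield $H$ now satisfies $\dim HU-\dim H\geq s-\nu$; for $\dim H\leq\nu$, this is automatic. If $UW\neq F$, its stabilizer $H$ is a proper subfield. Apply Kneser's theorem to $HU$ and $W$, whose product is $UW$.
\end{proof}

Rescale so that $\sum_{i\in I}a_i=1$, and put $x=a_{i_0}$ for some $i_0\in I$. Then $1,x\in U$. Write $\Pi_j=\Span\{1,x,\ldots,x^j\}$.

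The $s-1$ coordinates of $\psi^{(2)}$ indexed by $I\setminus\{i_0\}$ vanish on $xS$ and are linearly independent on $S=1\cdot S$. Together with~\eqref{eq:rows}, this gives
\begin{equation}
k+s-1\leq\dim\Pi_1S\leq\dim US\leq k+s-1+\gamma.
\label{eq:pencil}
\end{equation}
Thus, the two elements $1$ and $x$ account for almost all of $US$. We now extend this to higher powers of $U$.

Choose a subspace $W_0\subseteq S$ that minimizes $\dim UW_0-2\dim W_0$, and put $W_j=U^jW_0$. These spaces increase with $j$, because $1\in U$. For $j,a\geq0$, also put
\[
Z_{j,a}=\{w\in F:\Pi_aw\subseteq W_{j+a}\}.
\]
For any subspace $W$, write $W^\flat=\{w\in W:xw\in W\}$. Then
\begin{equation}
\dim W^\flat=2\dim W-\dim\Pi_1W.
\label{eq:flat}
\end{equation}

\begin{lemma}[Linear growth]
\label{lem:growth}
We have $\dim(US/W_1)=O(\nu)$. For $j+a\leq3r$, the three spaces
\[
\Pi_jW_0\subseteq W_j\subseteq Z_{j,a}
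\]
all have dimension $k+js+O(\nu)$.
\end{lemma}

\begin{proof}
The subspace $S$ has objective value at most $s+\gamma-k<0$, so $W_0\neq0$. By~\eqref{eq:kneser}, the value at $W_0$ is at least $s-\nu-\dim W_0$. Hence $W_0$ has codimension at most $2\nu$ in $S$. By~\eqref{eq:pencil}, the space $\Pi_1W_0$ then has codimension at most $5\nu$ in $US$. This proves the first claim.

Let $W\subseteq F$ be a subspace, let $y\in F^\times$, and put $W'=W_0\cap y^{-1}W$. Since $yUW'\subseteq UW\cap yUW_0$, the minimality of $W_0$ gives
\begin{align*}
\dim U(W+yW_0)-\dim UW
&\leq\dim UW_0-\dim UW'\\
&\leq2(\dim W_0-\dim W').
\end{align*}
The last expression is twice the dimension of $(W+yW_0)/W$.

Put $\epsilon_j=\dim(W_j/\Pi_jW_0)$, so that $\epsilon_1\leq5\nu$. The space $W_j$ is obtained from $\Pi_jW_0$ by adding spaces of the form $yW_0$. Therefore $U\Pi_jW_0=\Pi_jW_1$ has codimension at most $2\epsilon_j$ in $W_{j+1}$. In turn, $\Pi_{j+1}W_0$ has codimension at most $(j+1)\epsilon_1$ in $\Pi_jW_1$. Thus
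\[
\epsilon_{j+1}\leq2\epsilon_j+(j+1)\epsilon_1,
\]
and $\epsilon_j=O(\nu)$ for $j\leq3r+1$.

Multiplication by $x$ maps $\Pi_jW_0/\Pi_{j-1}W_0$ onto the next such quotient. The first quotient has dimension at most $s+3\nu$. Hence $\dim W_j\leq k+js+O(\nu)<m$ in this range, and~\eqref{eq:kneser} gives the matching lower bound. This proves the claim for $W_j$ and $\Pi_jW_0$.

Finally, $Z_{j,0}=W_j$ and $Z_{j,a+1}=Z_{j+1,a}^\flat$. Since $\Pi_1Z_{j+1,a}\supseteq\Pi_{j+2}W_0$, equation~\eqref{eq:flat} and induction on $a$ give
\begin{align*}
\dim Z_{j,a+1}
&\leq2(k+(j+1)s)-(k+(j+2)s)+O(\nu)\\
&=k+js+O(\nu).\qedhere
\end{align*}
\end{proof}

\subsection{Removing the Errors}

Lemma~\ref{lem:growth} has errors of dimension $O(\nu)$, whereas a ring structure requires exact identities. We show that one element of $U^2$ annihilates all the relevant errors.

\begin{lemma}
\label{lem:annihilator}
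Let $Q_0,Q_1,Q_2$ be finite-dimensional spaces with bilinear maps $U\times Q_0\to Q_1$ and $U\times Q_1\to Q_2$ such that $u(u'w)=u'(uw)$. Suppose that $\dim Q_1<\dim U$. Then, after extending scalars to $\Fbar$, some nonzero $u$ satisfies $u(uw)=0$ for every $w\in Q_0$.
\end{lemma}

\begin{proof}
Work over $\Fbar$, and choose $w_0\in Q_0$ that maximizes $n=\dim Uw_0$. Choose $u\neq0$ with $uw_0=0$, and let $u_1w_0,\ldots,u_nw_0$ be a basis of $Uw_0$.

Suppose that $uw\notin Uw_0$ for some $w$. Then the vectors $u_i(w_0+\tau w)$ and $uw$ are linearly independent for $\tau=0$, and hence for some $\tau\neq0$. They all lie in $U(w_0+\tau w)$, contradicting maximality. Thus $uw=u'w_0$ for some $u'$, and $u(uw)=u'(uw_0)=0$.
\end{proof}

\begin{lemma}
\label{lem:denominator}
There is a nonzero $v\in U^2$ such that
\[
vS\subseteq W_2,\qquad vW_r\subseteq\Pi_rW_2,\qquad vZ_{2,2r-1}\subseteq W_4.
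\]
\end{lemma}

\begin{proof}
For $i=0,1,2$, put
\[
Q_i=\frac{U^iS}{W_i}\oplus\frac{W_{r+i}}{\Pi_rW_i}\oplus\frac{Z_{2+i,2r-1}}{W_{2+i}}.
\]
Multiplication by $U$ maps each summand to the corresponding summand of $Q_{i+1}$. By Lemma~\ref{lem:growth}, we have $\dim Q_1=O(\nu)<s$.

The three inclusions define an $\Fq$-subspace of $U^2$. By Lemma~\ref{lem:annihilator}, its extension to $\Fbar$ contains $u^2$ for some nonzero $u\in U\otimes\Fbar$. The algebra $F\otimes\Fbar$ is reduced, so $u^2\neq0$. The subspace is therefore nonzero.
\end{proof}

\subsection{Commuting Operators}

We now replace $x$ by an indeterminate $X$, keeping only those relations that can be derived within a bounded number of the spaces $W_j$. Put $V=W_2$ and $W=W_{2r+1}$. For a subspace $B\subseteq F$, let $B[X]$ denote the polynomials with coefficients in $B$. Define the $\Fq[X]$-module
\[
M=V[X]\big/\bigl(V[X]\cap(X-x)W[X]\bigr).
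\]
Substituting $x$ for $X$ gives a map $\ev:M\to F$, which restricts to the inclusion on $V$.

\begin{lemma}
\label{lem:operators}
For each $y\in U^{r-2}$, there is an $\Fq[X]$-linear operator $T_y$ on $M$ such that $T_y[f]=[f']$ whenever $f,f'\in V[X]$ and
\[
vyf-f'\in(X-x)W[X].
\]
For every $f$, such an $f'$ exists with $\deg f'\leq\deg f+r$. The operators depend linearly on $y$ and commute with one another.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:denominator}, the coefficients of $vyf$ lie in $\Pi_rV$. Replacing $x^iw$ by $X^iw$, for $i\leq r$ and $w\in V$, gives $f'\in V[X]$ of degree at most $\deg f+r$ with
\begin{equation}
vyf-f'\in(X-x)W_{r+1}[X].
\label{eq:replace}
\end{equation}
The class $[f']$ is determined by $f$, by the definition of $M$.

We check that it depends only on $[f]$. Suppose that $f=(X-x)p$ with $p\in W[X]$. The coefficients satisfy $xp_i=p_{i-1}-f_i$, where terms with negative index are zero. By induction,
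\[
x^ap_i\in W+\Pi_{a-1}V=W
\qquad(1\leq a\leq2r-1).
\]
Thus every $p_i$ lies in $Z_{2,2r-1}$. Lemma~\ref{lem:denominator} gives $vyp\in W_{r+2}[X]\subseteq W[X]$, so $[f']=0$. Hence $T_y$ is well defined, and both linearity claims follow.

Finally, use~\eqref{eq:replace} to write $vy'f=f'+(X-x)p$ and $vyf'=f''+(X-x)p'$ with $p,p'\in W_{r+1}[X]$. Then
\[
v^2yy'f-f''=(X-x)(p'+vyp)\in(X-x)W[X],
\]
because $vy\in U^r$. This determines $[f'']=T_yT_{y'}[f]$ by a condition that is symmetric in $y$ and $y'$.
\end{proof}

Let $\Ocal$ be the $\Fq[X]$-algebra generated by the $T_y$. It is commutative, it is finite over $\Fq[X]$, and it acts faithfully on $M$. We have $\ev(T_yw)=vy\,\ev(w)$, so there is a homomorphism $\Ocal\to F$ with $X\mapsto x$ and $T_y\mapsto vy$. Its image is a subfield that contains $v$ and $vU$. By Lemma~\ref{lem:choice}, the image is $F$. Let $\mm$ be the kernel, and fix a nonzero $w_1\in W_0$.

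\begin{lemma}
\label{lem:local}
The localization $M_\mm$ is free of rank one over $\Ocal_\mm$, with basis $[w_1]$. The ideal $\mm$ is not a minimal prime.
\end{lemma}

\begin{proof}
We first show that every $\Ocal$-linear map $\theta:M\to F$ is a multiple of $\ev$. After subtracting a multiple, we may assume that $\theta(w_1)=0$. For $u\in U$ and $w\in W_1$, we have $T_u[w]=T_1[uw]$. Therefore $\theta(uw)=u\theta(w)$.

Let $W'=W_0\cap\ker\theta$, which is nonzero. Then $UW'\subseteq W_1\cap\ker\theta$ and $\theta(W_1)=U\theta(W_0)$. If $\theta(W_0)\neq0$, two applications of~\eqref{eq:kneser} give
\[
\dim W_1\geq\dim UW'+\dim U\theta(W_0)\geq\dim W_0+2(s-\nu).
\]
This contradicts Lemma~\ref{lem:growth}. Hence $\theta$ vanishes on $W_0$, then on $V=U^2W_0$, and finally on $M$.

It follows that $M/\mm M$ has dimension one over $F$. By Nakayama's lemma, $[w_1]$ generates $M_\mm$. This module is faithful, so it is free.

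Suppose that $\mm$ is minimal. It is then an associated prime of $M$, so $M$ contains an $\Fq[X]$-torsion submodule of dimension $m$. On the other hand,
\[
W[X]\cap(X-x)W[X]=(X-x)W^\flat[X],
\]
so $M$ embeds in $W[X]/(X-x)W^\flat[X]$. This module is presented by an injective matrix with $\dim W^\flat$ columns and entries of degree at most one. The dimension of its torsion submodule is the degree of the greatest common divisor of the maximal minors. That degree is at most $\dim W<m$, a contradiction.
\end{proof}

\subsection{The Function Field}

\begin{proof}[Proof of Proposition~\ref{prop:lifting}]
Choose a prime $\pp\subsetneq\mm$. The domain $\Ocal/\pp$ is finite over $\Fq[X]$ and is not a field. Its fraction field $K$ is therefore a finite extension of $\Fq(X)$. Choose a place $R$ of $K$ above $\mm$, and let
\[
\lambda:M\to M_\mm\cong\Ocal_\mm\to K
\]
be the map that sends $[w_1]$ to $1$. Then $\lambda(w)$ is regular at $R$, with value $\ev(w)/w_1$. In particular, $\lambda$ is injective on $V$. Since $vS\subseteq V$, we may take $f_i=\lambda(va_i)$ and $\alpha=v/w_1$.

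It remains to bound the degree and the genus. Put
\[
n=[K:\Fq(X)],\qquad\Lambda=\lambda(V),\qquad\delta=\dim V-\dim V^\flat.
\]
By Lemma~\ref{lem:growth} and~\eqref{eq:flat}, we have $\delta=s+O(\nu)$. Let $\Pi'_j=\Span\{1,X,\ldots,X^j\}$. Since $X\lambda(w)=\lambda(xw)$ for $w\in V^\flat$, we have $\dim(\Pi'_1\Lambda/\Lambda)\leq\delta$. The successive quotients do not grow, so
\begin{equation}
\dim\Pi'_j\Lambda\leq\dim V+j\delta
\qquad\text{for all }j\geq0.
\label{eq:upper}
\end{equation}
The space $\Lambda$ spans $K$ over $\Fq(X)$. Hence $h\leq n\leq\delta\leq1.01s$.

Let $\tau_y\in K$ be the image of $T_y$, and let $G_\infty$ be the pole divisor of $X$, which has degree $n$. Lemma~\ref{lem:operators} gives $\tau_y\Lambda\subseteq\Pi'_r\Lambda$. Comparing least valuations at each place shows that $\tau_y\in L(rG_\infty)$. Since $\tau_y(R)=vy$, the $\tau_y$ form an $\Fq$-space of dimension
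\[
\dim U^{r-2}\geq(r-2)(s-\nu),
\]
where we used~\eqref{eq:kneser}.

Let $n'$ be the dimension of their span over $\Fq(X)$. Elements of $L(jG_\infty)$ that are $\Fq$-independent modulo $L((j-1)G_\infty)$ are independent over $\Fq(X)$, as one sees from the leading coefficients in a polynomial relation. Applying this for $j=0,\ldots,r$ gives $(r-2)(s-\nu)\leq(r+1)n'$. Thus
\[
0.98s\leq n'\leq n\leq\delta\leq1.01s.
\]
By Lemma~\ref{lem:large}, the products $\tau_y\tau_{y'}$ span $K$ over $\Fq(X)$. Choose a basis $z_1,\ldots,z_n$ among them, and put $B_j=\Pi'_j\Span\{z_1,\ldots,z_n\}$. Then $\dim B_j=n(j+1)$ and
\[
B_j\subseteq L((j+2r)G_\infty),
\qquad
B_j\Lambda\subseteq\Pi'_{j+2r}\Lambda.
\]
For large $j$, the first inclusion and Riemann--Roch give $g\leq1+(2r-1)n$. Also $g\geq1-h$. This proves the bounds on $g$ and $h$.

Now let $d_\Lambda=\deg G_\Lambda$ and $j=\lceil d_\Lambda/n\rceil$. The first part of Lemma~\ref{lem:section} gives
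\[
\dim\Lambda B_j\geq2n(j+1)-\bigl((j+2r)n-d_\Lambda+n\bigr).
\]
Comparing with~\eqref{eq:upper}, we obtain
\begin{align*}
d_\Lambda
&\leq\dim V+j(\delta-n)+2r(\delta+n)\\
&\leq1.001k+0.031d_\Lambda.
\end{align*}
Therefore $\deg G_{\widetilde S}\leq d_\Lambda\leq1.04k$.
\end{proof}

\section{Counting Rational Points}
\label{sec:points}

We now show that most coordinates of the embedding are rational points of $K$. The rough bounds of Proposition~\ref{prop:lifting} serve only to make Riemann--Roch exact, and they disappear from the final count.

Put $G=G_{\widetilde S}$ and $d=\deg G$. The $f_i$ are linearly independent, so $d\geq k-h>2g-2$. Define
\[
\kappa=\ell(G)-k=d+1-g-k,
\qquad
e=\gamma-g.
\]
Then $0\leq\kappa\leq0.05k$ and $e\leq0.002k$.

For $J\subsetneq[k]$, let $\widetilde S_J=\Span\{f_i:i\notin J\}$ be the space obtained by omitting the indices in $J$. Its base divisor and the degree of that divisor are
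\[
E_J=G-G_{\widetilde S_J}\geq0,
\qquad
b(J)=\deg E_J.
\]
Every $f_i$ is a unit at $R$, so $R$ occurs in neither $G$ nor $E_J$. Also $\deg R\geq m\geq2k-1$.

\subsection{Base Divisors}

\begin{lemma}
\label{lem:base}
If $k/8\leq|J|\leq k/2$, then
\[
\kappa-e\leq b(J)-|J|\leq\kappa.
\]
\end{lemma}

\begin{proof}
Write $b=b(J)$. We have $\ell(G-E_J)\geq k-|J|\geq k/2$, so $\deg(G-E_J)>2g-2$. Riemann--Roch gives $k-|J|\leq d-b+1-g$, which is the upper bound.

For the lower bound, evaluate $\widetilde S_J\widetilde S$ at $R$. The image is $\alpha^2S_{[k]\setminus J}S$, which has dimension at most $2k-1+\gamma-|J|$ by~\eqref{eq:rows}. The kernel lies in $L(2G-E_J-R)$. The first part of Lemma~\ref{lem:section} gives $\dim\widetilde S_J\widetilde S\geq2k-\ell(E_J)$. Hence
\[
\ell(E_J)+\ell(2G-E_J-R)\geq|J|+1-\gamma\geq0.12k.
\]
If $b\leq2d-m$, the left side is at most $2d-m+2h<0.09k$. Therefore $b>2d-m$, and evaluation at $R$ is injective on $\widetilde S_J\widetilde S$. Moreover, $\ell(E_J)\geq0.12k$, so $b>2g-2$ and $\ell(E_J)=b+1-g$.

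The hypothesis in the second part of Lemma~\ref{lem:section} now reads $k-|J|-h>\kappa$, and it holds. Thus
\[
k+d-b\leq\dim\widetilde S_J\widetilde S\leq2k-1+\gamma-|J|.
\]
Substituting $d=k-1+g+\kappa$ gives the lower bound.
\end{proof}

The base divisor could a priori be spread over sets of several indices. The next proof shows that almost all of it comes from single indices.

\begin{proposition}
\label{prop:points}
The full constant field of $K$ is $\Fq$. We have $\kappa\leq2e$, and $K$ has at least $k-7e$ rational places.
\end{proposition}

\begin{proof}
For a place $P$ and an integer $\mu\geq1$, put
\[
\sigma(P,\mu)=\{i:\operatorname{ord}_P(G+\Div f_i)<\mu\}.
\]
This set is nonempty, by the minimality of $G$. The number $b(J)$ is the sum of $\deg P$ over all pairs $(P,\mu)$ with $\sigma(P,\mu)\subseteq J$. We can therefore write
\[
b(J)=\sum_{i\in J}b_i+b'(J),
\]
where $b_i=b(\{i\})$ and $b'(J)$ counts the pairs with $|\sigma(P,\mu)|\geq2$.

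Put $t=\lceil k/8\rceil$, and let $|J|=2t$. Split $J$ at random into two sets $J_1,J_2$ of size $t$. A fixed subset with at least two elements stays within one part with probability less than $1/2$. Some split therefore has $b'(J_1)+b'(J_2)\leq b'(J)/2$. For this split, Lemma~\ref{lem:base} gives
\[
\tfrac12b'(J)\leq b(J)-b(J_1)-b(J_2)\leq2e-\kappa.
\]
Hence $\kappa\leq2e$ and $b'(J)\leq4e$. Using Lemma~\ref{lem:base} once more, we find that
\begin{equation}
-5e\leq\sum_{i\in J}(b_i-1)\leq2e
\qquad\text{whenever }|J|=2t.
\label{eq:sum}
\end{equation}

Let $n_0$ be the number of indices with $b_i=0$, and let $n_2$ be the number with $b_i\geq2$. Since $5e<2t$, inequality~\eqref{eq:sum} gives $n_0,n_2<2t$. Since $4t\leq k$, the $2t$ largest values $b_i$ include every value above one and no zero. Thus $n_2\leq2e$. The $2t$ smallest values give $n_0\leq5e$ in the same way.

At least $k-7e$ indices therefore have $b_i=1$. For each of them, there is a place $P$ of degree one with $\sigma(P,1)=\{i\}$, and different indices give different places. Since $k-7e>0$, a place of degree one exists, and so $h=1$.
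\end{proof}

\subsection{The Converse}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Proposition~\ref{prop:points}, the field $K$ defines a curve over $\Fq$ of genus $g$ with at least $k-7e$ rational points, where $e\geq0$. It remains to show that
\begin{equation}
\Gamma\geq(D-1)g+e.
\label{eq:final}
\end{equation}
For $D=2$, this is the inequality $\Gamma\geq\gamma$.

Let $D\geq3$. We have
\[
d-(k-1)=g+\kappa\leq2\gamma\leq k/(50D).
\]
Evaluation at $R$ and~\eqref{eq:step} give $\dim\widetilde S^j\geq j(k-1)+1$ for $j\leq D$, as well as $\dim\widetilde S^2\geq2k-1+\gamma$.

Fix $J$ with $|J|=t=\lceil k/8\rceil$. We apply the second part of Lemma~\ref{lem:section} with $B=\widetilde S^j$ and $E=jG$, where $2\leq j\leq D-1$, and with $A=\widetilde S$ or $A=\widetilde S_J$. In each case, its hypothesis follows from $k-t-2>j(g+\kappa)$. Thus each further factor $\widetilde S$ adds at least $d$ dimensions, and a last factor $\widetilde S_J$ adds at least $d-b(J)$. Since $b(J)\leq t+\kappa$,
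\[
\dim\widetilde S_J\widetilde S^{D-1}\geq2k-1+\gamma+(D-2)d-t-\kappa.
\]

This space lies in $L(DG-E_J)$. By Lemma~\ref{lem:base}, that divisor has degree at most $D(k-1)+k/50-(t-e)<m$. Evaluation at $R$ is therefore injective on the space, and~\eqref{eq:rows} bounds its dimension by $m-t$. Substituting $d=k-1+g+\kappa$ yields $\Gamma\geq\gamma+(D-2)g$, which is~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
The upper bound is part of Theorem~\ref{thm:construction}. For the lower bound, consider a sequence of RMFEs with $k\to\infty$ and $\Gamma/k\to\eta<c_D$. Theorem~\ref{thm:structure} gives curves with at least $k-7\Gamma$ rational points. This number tends to infinity, so their genera do as well, by the Hasse--Weil bound. The definition of $A(q)$ now gives
\begin{align*}
k&\leq(A(q)+o(1))g+7\bigl(\Gamma-(D-1)g\bigr)\\
&\leq\Bigl(\max\Bigl\{\frac{A(q)}{D-1},7\Bigr\}+o(1)\Bigr)\Gamma.
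\end{align*}
Since $\eta<1/7$, we conclude that $\eta\geq(D-1)/A(q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
By Serre's bound~\cite{Ser}, we have $A(q)\geq(D-1)/c_D$ for all sufficiently large $q$. The two bounds in Theorem~\ref{thm:optimal} then coincide.
\end{proof}

\end{document}
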